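\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\BV}{\operatorname{BV}}

\title{On the filtration formula for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

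\begin{document}

\begin{abstract}
Consider a closed connected Riemannian manifold $(M^{n+1},g)$ with volume spectrum $\{\omega_p(M,g)\}_{p\geq1}$. Restricting the min-max problem to nodal sets of linear combinations of the first $N+1$ Laplace eigenfunctions gives the nodal widths $\nu_p^N(M,g)$. In 2026, Talipov proved the filtration formula
\[
\omega_p(M,g)=\lim_{N\to\infty}\nu_p^N(M,g).
\]
We give a short, self-contained proof. A sweepout is replaced by an explicit weighted sum of almost minimizers of a penalized perimeter, and this sum is smoothed by an algebraic substitution. The argument uses neither the discretization theorems of min-max theory nor the heat flow.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^{n+1},g)$ is a smooth Riemannian manifold which is closed and connected. Take an orthonormal basis $\phi_0,\phi_1,\ldots$ of $L^2(M)$ made of real Laplace eigenfunctions, ordered by eigenvalue, and put
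\[
E_N:=\operatorname{span}\{\phi_0,\ldots,\phi_N\}.
\]

The volume spectrum goes back to Gromov \cite{Gromov}. Write $\cB$ for the space of mod $2$ boundaries of sets of finite perimeter, with the flat topology. By work of Almgren \cite{Almgren}, the ring $H^*(\cB;\Z_2)$ is polynomial on one class $\bar\lambda$ of degree one. A \emph{$p$-sweepout} is a continuous map $\Phi:X\to\cB$ from a finite simplicial complex with $\Phi^*(\bar\lambda^p)\neq0$, and
\[
\omega_p(M,g):=\inf_{\Phi}\ \sup_{x\in X}\mathbf M(\Phi(x)),
\]
where $\Phi$ ranges over all $p$-sweepouts and $\mathbf M$ is the mass.

Liokumovich--Marques--Neves \cite{LMN} showed that these numbers obey a Weyl law, as eigenvalues do. Marques--Neves \cite{MN} suggested a direct comparison with the sweepout formed by the nodal sets of $E_p$, and Beck--Becker-Kahn--Hanin \cite{BBKH} verified that this family is admissible. Talipov \cite{Talipov} found that it need not be asymptotically optimal, but that nonlinear families in the larger spaces $E_N$ do compute the widths. To state this, let $Z(f):=\{f=0\}$, let $a_N$ generate $H^1(\mathbb P(E_N);\Z_2)$, and for $N\geq p$ set
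\[
\nu_p^N(M,g):=\inf_{\Psi}\ \sup_{x\in X}\cH^n(Z(\Psi_x)).
\]
Here $\Psi:X\to\mathbb P(E_N)$ ranges over the continuous maps from finite simplicial complexes with $\Psi^*(a_N^p)\neq0$. Our purpose is to give a simpler proof of the main result of \cite{Talipov}.

\begin{theorem}[Talipov's filtration formula, \cite{Talipov}]
\label{thm:filtration}
Each width is the limit of the corresponding nodal widths:
\[
\omega_p(M,g)=\lim_{N\to\infty}\nu_p^N(M,g),\qquad p\geq1.
\]
\end{theorem}

\begin{remark}
\label{rem:general}
For $n\geq1$, all we use about the spaces $E_N$ is that they are finite-dimensional, increasing, and have dense union in $C^\infty(M)$. We therefore also recover the extension to general filtrations noted in \cite{Talipov}. The parameter space $X$ is never changed, so it does not matter whether one requires $\dim X=p$ in the two definitions.
\end{remark}

The proof in \cite{Talipov}, the only earlier one known to us, starts from Dey's discretization \cite{Dey}, which in turn relies on interpolation theorems of Pitts and Marques--Neves. It then smooths by the heat flow, and controls the nodal sets through heat kernel estimates, a blow-up argument, and coverings of the level sets of a Morse function. None of these is needed below. Our inputs are Whitney's analytic embedding theorem, Rolle's theorem, the area and coarea formulas, and the basic facts on perimeter listed in Section~\ref{sec:filtration}.

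Several ingredients are borrowed. From Talipov \cite{Talipov} we take the plan of first building a smooth family whose nodal bound survives perturbation, and the device of multiplying the vertex functions by distinct powers of a single function. Lemma~\ref{lem:density} is B\"ar's estimate \cite{Bar}, in a uniform version close to those of \cite{BBKH,Talipov}. Beck--Becker-Kahn--Hanin \cite{BBKH} already used Whitney's theorem to construct sweepouts, and a density bound to discard null sets. Cutting along slices chosen by the coarea formula, and exchanging cycles one small cell at a time, is the classical method of Almgren \cite{Almgren} and Pitts \cite{Pitts}; see also Dey \cite{Dey} and Guth--Liokumovich \cite{GL}. The penalized perimeter is the functional of Chan--Esedo\={g}lu \cite{CE}, and passing to its minimizers is in the spirit of Almgren--Taylor--Wang \cite{ATW} and Cicalese--Leonardi \cite{CL}. Widely separated weights are familiar from Viro's patchworking \cite{Viro}. What we add is the combination of these ideas in Propositions~\ref{prop:smoothing} and~\ref{prop:family}.

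\medskip
\noindent\textbf{Outline.} Section~\ref{sec:discussion} contains comments and a question. Section~\ref{sec:smoothing} shows how to smooth piecewise polynomials. Section~\ref{sec:filtration} replaces a sweepout by a family of piecewise polynomials and deduces Theorem~\ref{thm:filtration}.

Here is the idea. A sweepout lifts to an odd family $u_\xi$ of functions with values $\pm1$. Since every odd family in $E_N\setminus\{0\}$ over the same parameter space detects the same cohomology class, only the area has to be controlled. At the vertices $v$ of a fine lattice in the parameter space, we replace $u_\xi$ by an almost minimizer $\sigma_v$ of
\[
u\longmapsto\Per(u)+\Lambda\|u-u_\xi\|_{L^1}.
\]
Neighboring vertices almost minimize the same functional, so one may be substituted for another on part of $M$ at little cost. The substitutions are carried out by the formula
\[
F_\xi=\sum_v\beta_v(\xi)\,w_v\,\sigma_v\,h^{c(v)}.
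\]
The $\beta_v$ form a partition of unity, and each $w_v$ is a positive step function on a grid of small cubes. Its values are so far apart that a single term dominates the sum, except on a bounded number of cubes. The powers of the affine function $h$ keep the sum from vanishing identically on those cubes.

The function $F_\xi$ is polynomial off finitely many hypersurfaces $Z(\psi_j)$. We smooth it by writing $\psi_j/\sqrt{\psi_j^2+\varepsilon^2}$ in place of $\sgn\psi_j$. The product of the result with its conjugates is, after clearing denominators, a polynomial whose degree is bounded independently of $\varepsilon$. Hence no nodal measure can accumulate on a null set, and corners and tangencies can be ignored. At all other points the nodal set is easy to describe.

\medskip
\noindent\textbf{Statement of AI use.} The argument and the text of this note were produced by an AI model.

\section{Discussion and open questions}
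\label{sec:discussion}

Embed $M$ in Euclidean space and apply Remark~\ref{rem:general} to the spaces of polynomials of degree at most $N$. It follows that the volume spectrum of every smooth metric is computed by families of polynomial zero sets. Our construction does not estimate the degree, because it depends on the modulus of continuity of the initial sweepout.

\begin{question}
Given $p$ and $\eta>0$, can one bound explicitly, in terms of the geometry of $M$ and of the embedding, the degree needed to approximate $\omega_p(M,g)$ within $\eta$?
\end{question}

Talipov \cite{Talipov} conjectures that, for eigenfunctions, $N$ proportional to $p$ suffices for any fixed relative error. He also conjectures that the families in Theorem~\ref{thm:filtration} can be taken to be projective subspaces. We make no progress on either conjecture.

\section{Smoothing piecewise polynomials}
\label{sec:smoothing}

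Assume $n\geq1$. Whitney \cite[Theorem 1]{Whitney} proved that $M$ is diffeomorphic to a real-analytic submanifold of some $\R^d$, and we identify $M$ with this submanifold. Balls, gradients and measures still refer to $g$, which need not be analytic. The distance of $g$ is comparable to the Euclidean distance. Let $\cQ_q$ be the space of restrictions to $M$ of polynomials of degree at most $q$.

\begin{lemma}
\label{lem:density}
For each $q$ there are a constant $C_q$ and an open set $\cU_q\subset C^\infty(M)$ containing $\cQ_q\setminus\{0\}$ such that
\[
\cH^n(Z(f)\cap B_\rho(x))\leq C_q\rho^n
\qquad(f\in\cU_q,\ x\in M,\ \rho>0).
\]
\end{lemma}

\begin{proof}
Fix $f_0\in\cQ_q\setminus\{0\}$ and $y\in M$. By analyticity, $f_0$ has a first nonzero Taylor term at $y$, of some degree $k\geq0$. This term is nonzero on a dense set of tangent vectors, hence on each vector of some basis. Thus, in suitable coordinates, $\partial_i^kf_0(y)\neq0$ for $i=1,\ldots,n+1$. There is then a coordinate cube $Q$ centered at $y$ on which no $\partial_i^kf$ vanishes, for all $f$ near $f_0$.

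By Rolle's theorem, such an $f$ has at most $k$ zeros on each segment in $Q$ parallel to an axis. The set $Z(f)\cap Q$ is rectifiable, since it is covered by the hypersurfaces $\{\partial_1^lf=0\neq\partial_1^{l+1}f\}$, $0\leq l<k$. Its Euclidean unit normal $\mathbf n$ satisfies $\sum_i|\mathbf n_i|\geq1$. The area formula, applied to the $n+1$ coordinate projections, now gives
\[
\cH^n(Z(f)\cap B_\rho(x))\leq Ck\rho^n
\qquad\text{whenever }B_\rho(x)\subset Q,
\]
where $C$ depends only on the chart.

Covering $M$ by finitely many such cubes, we obtain an open neighborhood of $f_0$ on which a bound of this form holds for all small balls, and hence for all balls. Finitely many of these neighborhoods cover the unit sphere of $\cQ_q$. Let $\cU_q$ consist of the positive multiples of their elements.
\end{proof}

We will combine this with a direct consequence of the definition of $\cH^n$. If a finite Borel measure $\mu$ satisfies $\mu(B_\rho)\leq C\rho^n$ for all balls contained in an open set $U$, then
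\begin{equation}
\label{eq:domination}
\mu\leq c_nC\,\cH^n\quad\text{on }U,
\end{equation}
where $c_n$ is a dimensional constant.

An \emph{arrangement} is a list of polynomials $\psi_1,\ldots,\psi_K$ on $M$, each having $0$ as a regular value, whose zero sets $\Gamma_j:=Z(\psi_j)$ meet pairwise in $\cH^n$-null sets. Put $\Gamma:=\bigcup_j\Gamma_j$, and let $s(y):=(\sgn\psi_j(y))_j$ for $y\notin\Gamma$. A \emph{piecewise polynomial of degree at most $q$} is a tuple
\[
F=(F_s)_{s\in\{\pm1\}^K},\qquad F_s\in\cQ_q.
\]
These tuples form a finite-dimensional vector space. We call $F$ \emph{nondegenerate} if $F_s\neq0$ and $\cH^n(Z(F_s)\cap\Gamma)=0$ for every $s$.

We also view $F$ as the function $y\mapsto F_{s(y)}(y)$ on $M\setminus\Gamma$, and write $Z(F)\subset M\setminus\Gamma$ for its zero set. Near a point $y$ lying on exactly one $\Gamma_j$, this function is given by two polynomials $F^\pm$ on the sides $\pm\psi_j>0$. The \emph{switching set} $\Sw(F)$ consists of those $y$ for which $F^+(y)F^-(y)<0$.

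For $\varepsilon>0$, define a linear smoothing operator by
\begin{equation}
\label{eq:smoothing}
R_\varepsilon F:=\sum_sF_s\prod_{j=1}^K\frac{1+s_j\theta_j}{2},
\qquad
\theta_j:=\frac{\psi_j}{\sqrt{\psi_j^2+\varepsilon^2}}.
\end{equation}
Finally, for $A<\infty$, let $\cO(A)$ be the interior in $C^\infty(M)$ of $\{f:\cH^n(Z(f))\leq A\}$. Note that $0\notin\cO(A)$.

\begin{proposition}
\label{prop:smoothing}
Fix an arrangement and a compact metric space $Y$. Let $(F_\xi)_{\xi\in Y}$ be a continuous family of nondegenerate piecewise polynomials of degree at most $q$ such that
\begin{equation}
\label{eq:cost}
\cH^n(\Sw(F_\xi))+c_nC_q\,\cH^n(Z(F_\xi))<A
\qquad(\xi\in Y).
\end{equation}
If $\varepsilon$ is small enough, then $R_\varepsilon F_\xi\in\cO(A)$ for all $\xi\in Y$.
\end{proposition}

It will be important that the constant in \eqref{eq:cost} does not depend on the arrangement.

\begin{proof}
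Otherwise there are $\varepsilon_k\to0$ and $\xi_k\to\xi$ with $f_k:=R_{\varepsilon_k}F_{\xi_k}\notin\cO(A)$. Write $F:=F_\xi$. Below, $\theta_j$ is taken with $\varepsilon=\varepsilon_k$, so that $\theta_j\to\sgn\psi_j$ smoothly on compact subsets of $M\setminus\Gamma_j$.

\medskip
\noindent\textbf{Step 1: null sets carry no measure.}
For $\tau\in\{\pm1\}^K$, let $f_k^\tau$ be obtained from $f_k$ by replacing each $\theta_j$ with $\tau_j\theta_j$ in \eqref{eq:smoothing}. Consider
\[
P_k:=\prod_{j=1}^K(\psi_j^2+\varepsilon_k^2)^{2^{K-1}}\prod_\tau f_k^\tau.
\]
As a polynomial in $\theta_1,\ldots,\theta_K$, the second product is even and of degree at most $2^K$ in each variable. Since $\theta_j^2=\psi_j^2/(\psi_j^2+\varepsilon_k^2)$, the first product clears its denominators. So $P_k\in\cQ_{q'}$ for some $q'$ independent of $k$. At a point $y\notin\Gamma$ where no $F_s$ vanishes, we have $f_k^\tau(y)\to F_{\tau s(y)}(y)\neq0$. Hence, for large $k$,
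\[
P_k=e_kf_k\in\cQ_{q'}\setminus\{0\}\subset\cU_{q'},
\qquad e_k\in C^\infty(M).
\]

Because $f_k\notin\cO(A)$ and $\cU_{q'}$ is open, we can pick $\tilde f_k\in C^\infty(M)$ with
\[
\cH^n(Z(\tilde f_k))>A,\qquad
\|\tilde f_k-f_k\|_{C^k}<1/k,\qquad
e_k\tilde f_k\in\cU_{q'}.
\]
Let $\mu_k$ be the restriction of $\cH^n$ to $Z(\tilde f_k)\subset Z(e_k\tilde f_k)$. Lemma~\ref{lem:density} gives $\mu_k(B_\rho)\leq C_{q'}\rho^n$ for all balls. A subsequence therefore converges weakly to a measure $\mu$ with the same bound on open balls, and $\mu(M)\geq A$. By \eqref{eq:domination}, $\mu$ vanishes on $\cH^n$-null sets.

\medskip
\noindent\textbf{Step 2: points off $\Gamma$.}
Near $y\notin\Gamma$ we have $\tilde f_k\to F_s$ smoothly, where $s=s(y)$. So $\mu$ is carried by $Z(F)$ near $y$. If $\chi$ is a cutoff with small support which equals $1$ near $y$, then $\chi\tilde f_k+(1-\chi)F_s\in\cU_q$ for large $k$. Lemma~\ref{lem:density} and \eqref{eq:domination} give $\mu\leq c_nC_q\cH^n$ near $y$. Consequently,
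\[
\mu(M\setminus\Gamma)\leq c_nC_q\,\cH^n(Z(F)).
\]

\medskip
\noindent\textbf{Step 3: points of $\Gamma$.}
By nondegeneracy, $\cH^n$-almost every $y\in\Gamma$ lies on exactly one $\Gamma_j$ and has $F^+(y)F^-(y)\neq0$. By Step~1 we may disregard the other points. Since \eqref{eq:smoothing} is affine in $\theta_j$, near $y$ we can write
\[
\tilde f_k=a_k+b_k\theta_j,\qquad
a_k\to a:=\frac{F^++F^-}{2},\qquad
b_k\to b:=\frac{F^+-F^-}{2},
\]
with smooth convergence; the error $\tilde f_k-f_k$ is included in $a_k$. Observe that $a^2-b^2=F^+F^-$.

If $F^+(y)F^-(y)>0$, then $|a_k|>|b_k|$ on a fixed neighborhood of $y$ for large $k$. There $\tilde f_k$ has no zeros, and $\mu=0$.

If $F^+(y)F^-(y)<0$, then near $y$ the functions $t_k:=-a_k/b_k$ converge smoothly to a function with values in $(-1,1)$. The equation $\tilde f_k=0$ becomes
\[
\psi_j-\varepsilon_k\frac{t_k}{\sqrt{1-t_k^2}}=0.
\]
The left side tends to $\psi_j$ in $C^1$, and $d\psi_j(y)\neq0$. By the implicit function theorem, near $y$ the sets $Z(\tilde f_k)$ converge to $\Gamma_j$ as $C^1$ graphs. Thus $\mu$ agrees near $y$ with the restriction of $\cH^n$ to $\Gamma_j$.

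It follows that $\mu(\Gamma)=\cH^n(\Sw(F))$. Together with Step~2 and \eqref{eq:cost}, this gives $\mu(M)<A$, a contradiction.
\end{proof}

\section{Filtration formula}
\label{sec:filtration}

Let $\BV_\pm$ be the set of functions of bounded variation on $M$ with values $\pm1$ almost everywhere, with the $L^1$ topology. Write $\Per(u)=\frac12|Du|(M)$ for the perimeter of $\{u=1\}$. We use three standard facts.

\begin{itemize}
\item[(P1)] Suppose that $u=\pm1$ a.e., and that $u$ is a.e.\ constant near each point outside a set $S$. Then $\Per(u)\leq\cH^n(S)$. If $0$ is a regular value of a smooth function $f$, then $\Per(\sgn f)=\cH^n(Z(f))$. See \cite[Theorem 3.59 and Proposition 3.62]{AFP}.

\item[(P2)] Every $u\in\BV_\pm$ is an $L^1$ limit of smooth functions $f_k$ with $\frac12\int_M|\nabla f_k|\to\Per(u)$; see \cite[Section 1]{MPPP}. By Weierstrass approximation in $C^1$, the $f_k$ can be taken to be polynomials.

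\item[(P3)] The map $\BV_\pm\to\cB$, $u\mapsto\partial\{u=1\}$, is a double cover with deck transformation $u\mapsto-u$ and characteristic class $\bar\lambda$; see \cite[Section 5]{MNIndex}. The mass of $\partial\{u=1\}$ is $\Per(u)$.
\end{itemize}

\begin{proposition}
\label{prop:family}
Let $n\geq1$, and let $Y=-Y$ be a compact subset of $\R^m\setminus\{0\}$. Suppose that $\xi\mapsto u_\xi$ is an odd continuous map $Y\to\BV_\pm$ with $\Per(u_\xi)\leq L$. For every $\eta>0$ there are an arrangement and an odd continuous family $(F_\xi)_{\xi\in Y}$ of nondegenerate piecewise polynomials of degree at most $2^m$ such that
\[
\cH^n(\Sw(F_\xi))\leq L+\eta,
\qquad
\cH^n(Z(F_\xi))\leq\eta
\qquad(\xi\in Y).
\]
\end{proposition}

\begin{proof}
Let $r>0$ be small and put $\Lambda:=r^{-3/2}$. The letter $C$ denotes constants depending only on $(M,g)$, its embedding, $m$ and $L$.

We will choose finitely many level sets of polynomials, one after another. Almost every level of a polynomial is regular, by Sard's theorem. All but countably many levels meet the hypersurfaces already chosen in a null set, because distinct levels are disjoint. We only ever choose levels with both properties, so the result will be an arrangement.

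\medskip
\noindent\textbf{Step 1: almost minimizers.}
For $\xi\in Y$ and $u\in\BV_\pm$, set
\[
\cJ_\xi(u):=\Per(u)+\Lambda\|u-u_\xi\|_{L^1}.
\]
Then $\inf\cJ_\xi\leq\cJ_\xi(u_\xi)\leq L$ and $\cJ_{-\xi}(-u)=\cJ_\xi(u)$.

For a large number $\ell$, consider the partition of unity
\[
\beta_v(\xi):=\prod_{i=1}^m\max\{0,\,1-|\ell\xi_i-v_i|\},\qquad v\in\Z^m.
\]
Call $v$ \emph{active} at $\xi$ if $\beta_v(\xi)>0$. At most $2^m$ vertices are active at a given point, and they are distinct modulo $2$. Let $V=-V$ be the finite set of vertices active somewhere on $Y$. Take $\ell$ so large that $0\notin V$, and that
\begin{equation}
\label{eq:fine}
|\cJ_\xi-\cJ_{\xi'}|\leq\Lambda\|u_\xi-u_{\xi'}\|_{L^1}\leq r
\end{equation}
whenever some vertex is active at both $\xi\in Y$ and $\xi'\in Y$. Since $0\notin V$, opposite vertices are never active at the same point of $Y$.

From each pair $\pm v$ in $V$ select one vertex $v$, and a point $\xi'\in Y$ at which it is active. By (P2) there is a polynomial $G$ such that
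\[
\frac12\int_M|\nabla G|+\Lambda\|G-u_{\xi'}\|_{L^1}<\inf\cJ_{\xi'}+r.
\]
The left side is at least $\frac12\int_{-1}^1\cJ_{\xi'}(\sgn(G-t))\,dt$. This follows from the coarea formula and the pointwise inequality $\frac12\int_{-1}^1|\sgn(G-t)-u_{\xi'}|\,dt\leq|G-u_{\xi'}|$. Hence $\cJ_{\xi'}(\sgn(G-t))<\inf\cJ_{\xi'}+r$ for a set of $t$ of positive measure. Choose such a level $t$ and put $G_v:=G-t$ and $G_{-v}:=-G_v$. For all $v\in V$ write
\[
\sigma_v:=\sgn G_v,\qquad\Sigma_v:=Z(G_v).
\]
By \eqref{eq:fine} and symmetry,
\begin{equation}
\label{eq:almost-min}
\cJ_\xi(\sigma_v)\leq\inf\cJ_\xi+3r\leq L+3r
\qquad\text{whenever $v$ is active at $\xi$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: one grid for each pair of vertices.}
Let $D_v=D_{-v}$ be the union of the closed sets $\{G_vG_{v'}\leq0\}$ over all $v'$ that are active together with $v$ at some point of $Y$, including $v'=v$. There are at most $3^m$ such $v'$. For each of them, \eqref{eq:almost-min} gives $\|\sigma_v-\sigma_{v'}\|_{L^1}\leq C/\Lambda$. Thus $\Vol(D_v)\leq Cr^{3/2}$. For each coordinate $x_i$ of $\R^d$, the coarea formula yields
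\[
\frac1r\int_0^r\cH^n\bigl(D_v\cap\{x_i\in t+r\Z\}\bigr)\,dt
=\frac1r\int_{D_v}|\nabla x_i|\leq Cr^{1/2}.
\]
So for each pair $\pm v$ we can choose shifts $t_1,\ldots,t_d$ for which the grid $W_v=W_{-v}:=M\cap\bigcup_i\{x_i\in t_i+r\Z\}$ satisfies
\begin{equation}
\label{eq:walls}
\cH^n(W_v\cap D_v)\leq Cr^{1/2}.
\end{equation}

The arrangement $\psi_1,\ldots,\psi_K$ consists of one polynomial $G_v$ from each pair, together with the affine functions $x_i-t_i-kr$ defining those grid hyperplanes that meet $M$. Let $K_v=K_{-v}\subset\{1,\ldots,K\}$ index the hyperplanes of $W_v$. Since $M$ is connected, points of $M\setminus W_v$ with the same signs $(s_j)_{j\in K_v}$ lie in the same open cube of this grid.

\medskip
\noindent\textbf{Step 3: the weighted sum.}
Choose an affine function $h$, with $1\leq h\leq2$ on $M$, which is nonconstant on $M$ and on each component of each $\Gamma_j$. As $n\geq1$, a generic linear function will do, after rescaling and adding a constant. Let $c(v)\in\{0,\ldots,2^m-1\}$ be the number whose binary digits are the coordinates of $v$ modulo $2$. Put
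\[
\kappa:=2^{m+2^m},\qquad
w_v(s):=\kappa^{\sum_{j\in K_v}2^js_j}.
\]
We regard $\sigma_v$ as a function of $s$ too: $\sigma_v(s)=\pm s_j$ when $G_v=\pm\psi_j$. Define
\begin{equation}
\label{eq:family}
(F_\xi)_s:=\sum_{v\in V}\beta_v(\xi)\,w_v(s)\,\sigma_v(s)\,h^{c(v)}.
\end{equation}

The family is continuous. It is odd because $\beta_{-v}(-\xi)=\beta_v(\xi)$, $w_{-v}=w_v$, $c(-v)=c(v)$ and $\sigma_{-v}=-\sigma_v$. Active vertices have distinct exponents, so $(F_\xi)_s$ is a nonzero polynomial in $h$. By the choice of $h$, it does not vanish identically on $M$ or on any component of any $\Gamma_j$. These are connected analytic manifolds, so $F_\xi$ is nondegenerate.

\medskip
\noindent\textbf{Step 4: where the sign can change.}
Fix $\xi\in Y$, let $I$ be the set of active vertices, and write $F:=F_\xi$ and $\beta_v:=\beta_v(\xi)$. Set
\[
W:=\bigcup_{v\in I}W_v,\qquad W':=\bigcup_{v\in I}(W_v\cap D_v).
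\]
By \eqref{eq:walls}, $\cH^n(W')\leq Cr^{1/2}$. By the definition of $D_v$,
\begin{equation}
\label{eq:agree}
\text{near each point of $W\setminus W'$, the $\sigma_v$ with $v\in I$ all equal the same constant.}
\end{equation}

The weights $w_v$, $v\in I$, are locally constant functions on $M\setminus W$. Let $T\subset M\setminus W$ be the set where some distinct $v,v'\in I$ are \emph{tied}, meaning that
\[
\kappa^{-1}\leq\frac{\beta_vw_v}{\beta_{v'}w_{v'}}\leq\kappa.
\]
A tie confines the number
\[
\log_\kappa\frac{w_v}{w_{v'}}=\sum_{j\in K_v}2^js_j-\sum_{j\in K_{v'}}2^js_j
\]
to a fixed interval of length $2$. As $K_v$ and $K_{v'}$ are disjoint, any change of these signs alters the number by a nonzero multiple of $4$. So a tie between $v$ and $v'$ determines the signs, and occurs in at most one cube of the grid of $v$. Therefore \emph{$T$ is covered by at most $4^m$ open cubes of side $r$}. The part of $M$ in each such cube lies in a ball of radius $Cr$.

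Partition $M\setminus(W\cup T)$ into the sets $S_v$, $v\in I$, on which $\beta_vw_v$ is the largest of the active weights. Each $S_v$ is a union of components of $M\setminus W$, so it is open and $\partial S_v\subset W$. On $S_v$, the term of \eqref{eq:family} indexed by $v$ has absolute value at least $\beta_vw_v$. The absolute values of the other terms add up to less than $2^m\kappa^{-1}2^{2^m}\beta_vw_v=\beta_vw_v$. Hence $\sgn F=\sigma_v$ on $S_v\setminus\Gamma$.

Moreover, $F$ is locally given by a single polynomial away from $W\cup\bigcup_{v\in I}\Sigma_v$, and by \eqref{eq:agree} it keeps its sign near $W\setminus W'$. We conclude that
\begin{equation}
\label{eq:location}
Z(F)\subset T,\qquad
\Sw(F)\subset W'\cup\bigcup_{v\in I}(\Sigma_v\cap T)\cup\bigcup_{v\in I}(\Sigma_v\cap S_v).
\end{equation}

\medskip
\noindent\textbf{Step 5 (a): the estimate on $T$.}
An open cube of side $r$ meets at most $d$ hyperplanes of each grid. On such a cube, \eqref{eq:family} thus depends on at most $2^m(d+1)$ varying signs, and $F$ is given by at most $C$ nonzero elements of $\cQ_{2^m}$. By Lemma~\ref{lem:density} and \eqref{eq:location},
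\begin{equation}
\label{eq:zeros}
\cH^n(Z(F))\leq Cr^n.
\end{equation}

Next, let $v\in I$ and let $B$ be a ball of radius $Cr$. In \eqref{eq:almost-min}, compare $\sigma_v$ with the function equal to $1$ on $B$ and to $\sigma_v$ elsewhere. By (P1), and since $n\geq1$,
\[
\cH^n(\Sigma_v\cap B)\leq\cH^n(\partial B)+2\Lambda\Vol(B)+3r\leq Cr^{1/2}.
\]
Hence
\begin{equation}
\label{eq:ties}
\sum_{v\in I}\cH^n(\Sigma_v\cap T)\leq Cr^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 5 (b): the estimate on the sets $S_v$.}
For $v\in I$, consider the measure
\[
\mu_v(S):=\cH^n(\Sigma_v\cap S)+\Lambda\int_S|\sigma_v-u_\xi|,
\]
whose total mass is $\cJ_\xi(\sigma_v)$. Fix one vertex $v_0\in I$. Let $u$ equal $\sigma_{v_0}$ on $S_v$ and $\sigma_v$ elsewhere. By \eqref{eq:agree} and $\partial S_v\subset W$, the function $u$ is locally constant outside $(\Sigma_{v_0}\cap S_v)\cup(\Sigma_v\setminus S_v)\cup W'$. So \eqref{eq:almost-min} and (P1) give
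\[
\mu_v(M)\leq\cJ_\xi(u)+3r
\leq\mu_{v_0}(S_v)+\mu_v(M\setminus S_v)+Cr^{1/2}.
\]
That is, $\mu_v(S_v)\leq\mu_{v_0}(S_v)+Cr^{1/2}$. The sets $S_v$ are disjoint and there are at most $2^m$ of them, so
\begin{equation}
\label{eq:leaders}
\sum_{v\in I}\cH^n(\Sigma_v\cap S_v)\leq\mu_{v_0}(M)+Cr^{1/2}\leq L+Cr^{1/2}.
\end{equation}

Inserting \eqref{eq:walls}, \eqref{eq:ties} and \eqref{eq:leaders} into \eqref{eq:location}, we get $\cH^n(\Sw(F))\leq L+Cr^{1/2}$. In view of \eqref{eq:zeros}, the proposition follows once $r$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
The class $a_N$ is the characteristic class of the double cover of $\mathbb P(E_N)$ by the unit sphere of $E_N$. Recall that an equivariant map of double covers pulls back one characteristic class to the other.

\medskip
\noindent\textbf{Step 1: the lower bound.}
Let $\Psi:X\to\mathbb P(E_N)$ be a competitor for $\nu_p^N(M,g)$ with bounded nodal measure. It lifts to an odd map $\xi\mapsto f_\xi$ from a double cover of $X$ to the unit sphere. Each $Z(f_\xi)$ has zero volume, so $\xi\mapsto\sgn f_\xi$ is continuous in $L^1$ by dominated convergence. By (P1), $\Per(\sgn f_\xi)\leq\cH^n(Z(f_\xi))$. By (P3), this odd family descends to a map $\Phi:X\to\cB$ with $\Phi^*\bar\lambda=\Psi^*a_N$. Thus $\omega_p(M,g)\leq\nu_p^N(M,g)$.

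\medskip
\noindent\textbf{Step 2: the upper bound.}
Let $\Phi:X\to\cB$ be a $p$-sweepout with $L:=\sup_x\mathbf M(\Phi(x))<\infty$. Pulling back the cover in (P3), we obtain a double cover $Y\to X$ with class $\Phi^*\bar\lambda$, and an odd continuous map $\xi\mapsto u_\xi\in\BV_\pm$ with $\Per(u_\xi)\leq L$. Lift the triangulation of $X$ to $Y$, and send the two lifts of the $i$-th vertex to the $i$-th standard basis vector of $\R^m$ and its negative. The linear extension embeds $Y$ in $\R^m\setminus\{0\}$, and the deck transformation becomes $\xi\mapsto-\xi$.

Suppose that $n\geq1$. Given $\eta>0$, let $F_\xi$ be the family from Proposition~\ref{prop:family}, and put
\[
A:=L+(2+c_nC_{2^m})\eta.
\]
By Proposition~\ref{prop:smoothing}, for some $\varepsilon>0$ the functions $f_\xi:=R_\varepsilon F_\xi$ form an odd continuous family in the open set $\cO(A)$. This family is compact and spans a finite-dimensional space. Approximate a basis of that space in $C^\infty(M)$ by finite sums of eigenfunctions. For all large $N$, this gives a linear map $\Pi$ from the span to $E_N$ such that $\Pi f_\xi\in\cO(A)$ for every $\xi$.

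In particular $\Pi f_\xi\neq0$. So the odd map $\xi\mapsto\Pi f_\xi$ descends to a map $\Psi:X\to\mathbb P(E_N)$ with $\Psi^*a_N=\Phi^*\bar\lambda$, and therefore $\nu_p^N(M,g)\leq A$ for all large $N$. The constant $C_{2^m}$ does not depend on $\eta$. Letting $\eta\to0$ and then taking the infimum over $\Phi$, we obtain
\[
\limsup_{N\to\infty}\nu_p^N(M,g)\leq\omega_p(M,g).
\]

Finally, suppose that $n=0$, so that $M$ is a circle. Nonzero elements of $E_p$ have at most $2\lceil p/2\rceil$ zeros, whence $\nu_p^N(M,g)\leq2\lceil p/2\rceil$. For $p$ disjoint open arcs $A_i$, the odd map $\xi\mapsto(\int_{A_i}u_\xi)_i\in\R^p$ has a zero, since otherwise $\Phi^*\bar\lambda$ would be pulled back from $\mathbb{RP}^{p-1}$. The corresponding boundary has a point in each arc, and an even number of points in all. Hence $L\geq2\lceil p/2\rceil\geq\nu_p^N(M,g)$, which settles this case as well.
\end{proof}

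\end{document}
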